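\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\id}{{\rm id}}
\newcommand{\osc}{{\rm osc}}

\begin{document}

\title[A nonlinear approximation theorem]{A nonlinear approximation
theorem for $C^*$-nuclear operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize $C^*$-nuclear operator systems by a nonlinear
factorization through matrix algebras, which answers a question of
Han and Paulsen. One of the two maps in the Choi-Effros-Kirchberg
factorization is replaced by a sequence of maps, one for each matrix
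level $k$, with a common Lipschitz constant. Lipschitz constants of
order $o(\log k)$ already suffice. For $C^*$-algebras this is a
nonlinear characterization of nuclearity. We also show that
nonlinearity cannot be avoided: every separable $1$-exact operator
space is completely contractively complemented in a $C^*$-nuclear
operator system. In particular, a $C^*$-nuclear operator system can
fail Grothendieck's approximation property.
\end{abstract}

\maketitle

\section{Introduction}

We determine what remains of the Choi-Effros-Kirchberg approximation
theorem for an operator system $\cl S$ such that $\cl B
\otimes_{\min} \cl S = \cl B \otimes_{\max} \cl S$ for all unital
$C^*$-algebras $\cl B$. Such an operator system is called {\em
$C^*$-nuclear}. The linear form of the theorem fails: the identity
of $\cl S$ need not be approximable, uniformly on compact sets, by
finite rank operators of any kind. A nonlinear form is true, and it
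characterizes the class. Namely, $\cl S$ is $C^*$-nuclear if and only
if, for every finite dimensional operator subsystem $E \subset \cl S$
and every $\varepsilon>0$, there is a unital completely positive map
$\psi : M_n \to \cl S$ such that each positive contraction $x \in
M_k(E)$ can be written as
$$x+\varepsilon 1=(\id_{M_k} \otimes \psi)(f_k(x)), \qquad f_k(x) \in
M_k(M_n)^+,$$
where the maps $f_k$ have a Lipschitz constant independent of $k$.
This condition involves only finite matrices over $\cl S$.

Choi and Effros \cite{CE} and Kirchberg \cite{Ki} showed that a
$C^*$-algebra is nuclear exactly when its identity map approximately
factors through matrix algebras by completely positive contractions.
The tensor theory of operator systems was developed by Kavruk,
Paulsen, Todorov and Tomforde \cite{KPTT1, KPTT2}, and in it the
definition of nuclearity splits in two. An operator system is {\em
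nuclear} if its minimal and maximal tensor products agree against all
operator systems, and $C^*$-nuclear, or $(\min,{\rm c})$-nuclear, if
they agree against all unital $C^*$-algebras. The tridiagonal $3
\times 3$ matrices have the second property but not the first
\cite[Theorems~5.16 and 5.18]{KPTT1}.

Han and Paulsen \cite{HP} extended the Choi-Effros-Kirchberg theorem
to nuclear operator systems, and they left open the problem of
characterizing the $C^*$-nuclear ones \cite[Remark~3.4]{HP}. Two
descriptions by means of auxiliary algebras are known. An operator
system is $C^*$-nuclear if and only if it is exact and has the double
commutant expectation property \cite{KPTT2, Ka}. Closer to our work,
Araiza, Kroell, Russell and Sinclair \cite{AKRS} showed that $\cl S$
is $C^*$-nuclear if and only if its inclusion in the universal
$C^*$-algebra $C^*_u(\cl S)$ approximately factors through matrix
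algebras. The approximating maps there take their values outside of
$\cl S$. For the operator systems of finite graphs, Dor-On and
Russell \cite{DR} have given a combinatorial classification.

In section 3 we prove the characterization stated above, together
with a dual form for matrix states. The main point is that a linear
conclusion follows from a weak continuity assumption. The nonlinear
maps at different matrix levels need not be related to one another,
and they need only vary little at the scale $1/\log k$. Without any
continuity the two conditions describe the local lifting property and
exactness, so continuity is what separates each of these from
$C^*$-nuclearity. As far as we know, the result is new for
$C^*$-algebras as well. It also gives a gap theorem for Arveson's
extension theorem. For a subsystem of $M_n$, either approximate
extensions of its $M_k$-valued states can be chosen with Lipschitz
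constants bounded in $k$, or these constants grow at least like $\log
k$.

The proof averages the nonlinear maps over the unitary groups and
then applies them to compressions by a quasicentral approximate unit
\cite{Ar} of controlled rank. Compressions of this kind were used by
Voiculescu \cite{Vo}. The idea of locating an operator through the
unitaries with which it almost commutes goes back to Hadwin
\cite{Ha}.

In section 4 we show that a separable operator space is completely
contractively complemented in a $C^*$-nuclear operator system if and
only if it is $1$-exact. As a consequence, there is a $C^*$-nuclear
subsystem of $M_2(C[0,1])$ without the approximation property. Hence
no property that requires approximating the identity of $\cl S$ by
finite rank linear maps into $\cl S$ can characterize
$C^*$-nuclearity.

Roydor \cite{Ro}, who credits Awazu with another proof, recently
showed that exact $C^*$-algebras with the local lifting property are
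nuclear. We have not been able to decide whether exact operator
systems with the local lifting property are $C^*$-nuclear; see
Remark~\ref{open}.

\section{Preliminaries}

We abbreviate unital completely positive to ucp, and we identify
$M_k(\cl S)$ with $M_k \otimes \cl S$. For the minimal and maximal
tensor products we refer to \cite{KPTT1}. Both are functorial,
symmetric and associative, the minimal one is injective, and they
agree when one factor is a matrix algebra. We use the following
facts.

\begin{enumerate}
\item[(F1)] If $Q \in (\cl R \otimes M_n)^+$ and $\psi : M_n \to \cl
T$ is completely positive, then $(\id \otimes \psi)(Q) \in (\cl R
\otimes_{\max} \cl T)^+$. Conversely, if $t \in (\cl R \otimes_{\max}
\cl T)^+$ and $\varepsilon>0$, then $t+\varepsilon 1$ has this form.
Indeed, by definition $t+\varepsilon 1=\alpha(Q \otimes P)\alpha^*$
with $Q \in M_n(\cl R)^+$, $P \in M_l(\cl T)^+$ and a scalar row
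$\alpha$, and we may take $\psi(a)=\alpha(a \otimes P)\alpha^*$.

\item[(F2)] Every ucp map $\rho$ from $\cl T$ to a unital
$C^*$-algebra extends to a $*$-homomorphism $\pi_\rho$ on the
universal $C^*$-algebra $C^*_u(\cl T)$ generated by $\cl T$
\cite{KW}. For a unital $C^*$-algebra $\cl B$, the inclusion
$$\cl B \otimes_{\max} \cl T \subset \cl B \otimes_{C^*\max}
C^*_u(\cl T)$$
is a complete order embedding; see \cite[Theorems~6.4 and
6.7]{KPTT1} and the proof of \cite[Corollary~3.3]{HP}.

\item[(F3)] A ucp map $\Phi : \cl S \to \cl T$ is called {\em
nuclear} if it is a point-norm limit of maps $\psi \circ \varphi$
with $\varphi : \cl S \to M_n$ and $\psi : M_n \to \cl T$ ucp. By
\cite[Theorem~3.1]{HP}, this holds if and only if $\id \otimes \Phi :
\cl R \otimes_{\min} \cl S \to \cl R \otimes_{\max} \cl T$ is
completely positive for every operator system $\cl R$.

\item[(F4)] An operator system $\cl S$ is {\em exact} if and only if
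some, equivalently every, unital complete order embedding $\cl S
\subset B(H)$ is nuclear \cite[Theorem~3.1 and the remark after
it]{AKRS}. This is also equivalent to $\cl S$ being a $1$-exact
operator space \cite[Section~5]{KPTT2}. It has the {\em local lifting
property} if and only if $B(H) \otimes_{\min} \cl S = B(H)
\otimes_{\max} \cl S$ for all Hilbert spaces $H$
\cite[Section~8]{KPTT2}.
\end{enumerate}

We put
$$P_k(\cl S)=\{x \in M_k(\cl S) : 0 \le x \le 1\}$$
and give this set the metric defined by the norm. The set of ucp maps
from $\cl S$ to $M_k$ is denoted by $S_k(\cl S)$. For a linear map
$\rho$ on $\cl S$ and a subspace $F \subset \cl S$, we write
$\|\rho\|_F$ for the norm of $\rho|_F$. This defines a pseudometric
on $S_k(\cl S)$. When $\cl S$ is finite dimensional and no subspace
is mentioned, we take $F=\cl S$.

For a map $f$ between pseudometric spaces, let
$$\osc(f,\delta)=\sup\{d(f(x),f(y)) : d(x,y) \le \delta\}.$$
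A sequence $(f_k)$ of such maps is {\em equi-Lipschitz} if the
Lipschitz constants ${\rm Lip}(f_k)$ are bounded. We call it {\em
slowly varying} if each $f_k$ is continuous and
$$\liminf_{k \to \infty}\ \osc\Bigl(f_k,\frac{C}{\log k}\Bigr)=0
\qquad \text{for every } C>0.$$
A sequence with a common modulus of uniform continuity is slowly
varying. So is a sequence of Lipschitz maps with $\liminf_k {\rm
Lip}(f_k)/\log k=0$.

The logarithm comes from the following lemma. For a subspace $K
\subset H$, we regard $B(K)$ as a corner of $B(H)$.

\begin{lem}\label{cutoff}
Let $\cl M \subset B(H)$ be a von Neumann algebra with $H$ infinite
dimensional, let $V \subset \cl M$ be a finite dimensional
selfadjoint subspace, and let $(f_k)$ be a slowly varying sequence.
Then there are nets of subspaces $K_\lambda \subset H$ of finite
dimension $k_\lambda$, of positive contractions $e_\lambda \in
B(K_\lambda)$ and of numbers $\delta_\lambda>0$ such that:
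\begin{enumerate}
\item[(a)] $e_\lambda$ and the projections $p_\lambda$ onto
$K_\lambda$ converge strongly to $1$;
\item[(b)] $\osc(f_{k_\lambda},D\delta_\lambda) \to 0$ for every
$D>0$;
\item[(c)] for each selfadjoint $h \in \cl M'$, the unitaries
$v_\lambda=\exp(ie_\lambda h e_\lambda)$ eventually satisfy
$$\|[v_\lambda,e_\lambda b e_\lambda]\| \le \delta_\lambda \|b\|
\qquad \text{for all } b \in V.$$
\end{enumerate}
Each $v_\lambda$ commutes with $p_\lambda$, and $v_\lambda \to
e^{ih}$, $v_\lambda^* \to e^{-ih}$ strongly.
\end{lem}

\begin{proof}
The index set consists of the triples $\lambda=(\cl F,H_0,r)$, where
$\cl F$ is a finite set of selfadjoint elements of $\cl M'$, $H_0
\subset H$ is a finite dimensional subspace and $r \in \bb N$. It is
ordered in the natural way. Fix such a triple. Let $L$ be the span of
$1$, $V$ and $\cl F$, let $m=\max(2,\dim L)$, and let $R \ge 1$ bound
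the norms of the elements of $\cl F$.

Define $H_{j+1}={\rm span}\, LH_j$, so that $\dim H_j \le m^j \dim
H_0$. Let $q_j$ be the projection onto $H_j$, and put
$d_j=q_j-q_{j-1}$ with $q_{-1}=0$. If $a \in L$, then both $a$ and
$a^*$ map $H_j$ into $H_{j+1}$. Therefore
$$[q_j,a]=d_j a d_{j+1}-d_{j+1} a d_j.$$
The projections $d_j$ are mutually orthogonal, so the positive
contraction $e=\frac1N \sum_{j=0}^{N-1} q_j$ satisfies
$$\|[e,a]\| \le \frac{2}{N}\|a\|, \qquad a \in L.$$
It is the identity on $H_0$, and its range is $H_{N-1}$. For $h \in
\cl F$ and $b \in V$ we have $hb=bh$, and hence
$$[ehe,ebe]=e\bigl([h,e^2]b-[b,e^2]h\bigr)e.$$
Since $\|[e^{ia},c]\| \le \|[a,c]\|$ for selfadjoint $a$, we obtain
\begin{equation}\label{comm}
\|[\exp(iehe),ebe]\| \le \frac{8R}{N}\|b\|.
\end{equation}

Put $C=32R\log m$. Choose $k \ge \max(m^4,(\dim H_0)^2)$ with
$\osc(f_k,rC/\log k)<1/r$, and let $N$ be the integer part of $\log
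k/(2\log m)$. Then $\dim H_{N-1} \le k$ and $8R/N \le C/\log k$. Let
$K_\lambda$ be a subspace of dimension $k_\lambda=k$ containing
$H_{N-1}$, and set $e_\lambda=e$ and $\delta_\lambda=C/\log k$. Now
(a) and (b) hold by construction, and (c) follows from \eqref{comm}.
The last assertion holds because $e_\lambda h e_\lambda \in
B(K_\lambda)$ is a bounded net of selfadjoint operators converging
strongly to $h$.
\end{proof}

\section{A nonlinear approximation theorem for $C^*$-nuclear operator
systems}

We prove the main result for maps. In condition (ii) the map into the
matrix algebra is nonlinear. In condition (iii) it is the map out of
the matrix algebra that is nonlinear: a ucp map $\psi : M_n \to \cl
T$ would give $g_k(\rho)=\rho \circ \psi$.

\begin{thm}\label{main}
For a ucp map $\Phi : \cl S \to \cl T$ between operator systems, the
following conditions are equivalent:
\begin{enumerate}
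\item[(i)] for every unital $C^*$-algebra $\cl B$, the map
$$\id \otimes \Phi : \cl B \otimes_{\min} \cl S \to \cl B
\otimes_{\max} \cl T$$
is completely positive;

\item[(ii)] for every finite dimensional operator subsystem $E
\subset \cl S$ and every $\varepsilon>0$, there are a ucp map $\psi :
M_n \to \cl T$ and an equi-Lipschitz sequence of maps $f_k : P_k(E)
\to M_k(M_n)^+$ such that
\begin{equation}\label{pos}
(\id \otimes \psi)(f_k(x))=(\id \otimes \Phi)(x)+\varepsilon 1
\end{equation}
for all $k \in \bb N$ and $x \in P_k(E)$;
$$\xymatrix{P_k(E) \ar[rr]^{\id \otimes \Phi\,+\,\varepsilon 1}
\ar@{-->}[dr]_{f_k} && M_k(\cl T)^+ \\
& M_k(M_n)^+ \ar[ur]_{\id \otimes \psi} &}$$

\item[(iii)] for every finite dimensional operator subsystem $E
\subset \cl S$ and every $\varepsilon>0$, there are a ucp map
$\varphi : \cl S \to M_n$, a finite dimensional operator subsystem $F
\subset \cl T$ and an equi-Lipschitz sequence of maps $g_k : (S_k(\cl
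T),\|\cdot\|_F) \to S_k(M_n)$ such that
\begin{equation}\label{state}
\|g_k(\rho) \circ \varphi-\rho \circ \Phi\|_E \le \varepsilon
\end{equation}
for all $k \in \bb N$ and $\rho \in S_k(\cl T)$;

\item[(iv)] condition {\rm (ii)} holds with a slowly varying sequence
in place of an equi-Lipschitz one;

\item[(v)] condition {\rm (iii)} holds with a slowly varying sequence
in place of an equi-Lipschitz one.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $\rm (ii)\Rightarrow(iv)$ and $\rm
(iii)\Rightarrow(v)$ are immediate. To prove (i) it is enough to show
that $\id \otimes \Phi$ is positive for every $\cl B$, since $\cl B$
may be replaced by $M_r(\cl B)$.

\medskip

$\rm (iv)\Rightarrow(i).$ Let $t \in \cl B \otimes_{\min} \cl S$
satisfy $0 \le t \le 1$. Write $t=\sum_{i=1}^d b_i \otimes x_i$ with
$b_i$ and $x_i$ selfadjoint, and let $E$ be the span of $1$ and the
$x_i$. Fix $\varepsilon>0$, and take $\psi$ and $(f_k)$ as in (iv).
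We make two reductions.

First, we may assume that the maps $f_k$ are uniformly bounded.
Replacing $M_n$ by its corner under the support projection of $\psi$,
and compressing each $f_k$ to this corner, we may assume that $\psi$
is faithful. Choose a state $\omega$ on $\cl T$ for which the support
of $\omega \circ \psi$ has maximal rank. Then $\omega \circ \psi$ is
faithful, so $\omega \circ \psi \ge c\,{\rm Tr}$ for some $c>0$. By
\eqref{pos}, each $y=f_k(x)$ satisfies $(\id \otimes {\rm Tr})(y) \le
(1+\varepsilon)/c$. As $y$ is positive, $\|y\| \le
n(1+\varepsilon)/c$.

Second, we may assume that each $f_k$ is equivariant under
conjugation by the unitary group $U(k) \subset M_k$. Indeed, we can
replace $f_k$ by
$$x \longmapsto \int_{U(k)} (u^* \otimes 1)\, f_k\bigl((u \otimes
1)x(u^* \otimes 1)\bigr)\,(u \otimes 1)\,du.$$
This preserves positivity, the norm bound and \eqref{pos}, and it
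does not increase $\osc(f_k,\delta)$ for any $\delta$.

Represent $\cl M=\cl B^{**}$ as a von Neumann algebra on an infinite
dimensional Hilbert space $H$. Apply Lemma~\ref{cutoff} with $V={\rm
span}\{b_1,\dots,b_d\}$, and identify $B(K_\lambda)$ with
$M_{k_\lambda}$. Put
$$t_\lambda=(e_\lambda \otimes 1)\,t\,(e_\lambda \otimes 1) \in
P_{k_\lambda}(E), \qquad y_\lambda=f_{k_\lambda}(t_\lambda) \in
(B(K_\lambda) \otimes M_n)^+.$$
After passing to a subnet, $y_\lambda$ converges in the weak operator
topology to some $y \in (B(H) \otimes M_n)^+$. By \eqref{pos},
$$(\id \otimes \psi)(y_\lambda)=\sum_{i=1}^d e_\lambda b_i e_\lambda
\otimes \Phi(x_i)+\varepsilon p_\lambda \otimes 1,$$
and in the limit
\begin{equation}\label{limit}
(\id \otimes \psi)(y)=(\id \otimes \Phi)(t)+\varepsilon 1.
\end{equation}

We claim that $y \in \cl M \otimes M_n$. Let $h \in \cl M'$ be
selfadjoint, let $v_\lambda$ be as in Lemma~\ref{cutoff}, and put
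$D=1+\sum_i \|b_i\|\,\|x_i\|$. Eventually
$$\|(v_\lambda \otimes 1)t_\lambda(v_\lambda^* \otimes
1)-t_\lambda\| \le D\delta_\lambda.$$
Since $v_\lambda$ restricts to a unitary on $K_\lambda$, equivariance
gives
$$\|(v_\lambda \otimes 1)y_\lambda(v_\lambda^* \otimes
1)-y_\lambda\| \le \osc(f_{k_\lambda},D\delta_\lambda) \to 0.$$
The net $(y_\lambda)$ is bounded, and $v_\lambda$ and $v_\lambda^*$
converge strongly. Hence the commutators $[v_\lambda \otimes
1,y_\lambda]$ converge weakly to $[e^{ih} \otimes 1,y]$, which must
be $0$. The unitaries $e^{ih}$ span $\cl M'$, and the claim follows.

Now let $\chi$ be a state on $\cl B \otimes_{\max} \cl T$. Extend it
to $\cl B^{**} \otimes \cl T$ by extending each functional
$\chi(\,\cdot \otimes z)$ normally. Since $y \in (\cl B \otimes
M_n)^{**}$ is positive, it is a weak$^*$ limit of elements $Q \in
(\cl B \otimes M_n)^+$. By (F1), each of these satisfies $\chi((\id
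\otimes \psi)(Q)) \ge 0$. So \eqref{limit} gives $\chi((\id \otimes
\Phi)(t)) \ge -\varepsilon$. As $\chi$ and $\varepsilon$ are
arbitrary, $(\id \otimes \Phi)(t)$ is positive in $\cl B
\otimes_{\max} \cl T$.

\medskip

$\rm (v)\Rightarrow(i).$ Let $t=\sum_i b_i \otimes x_i$ and $E$ be as
above. Represent $\cl B \otimes_{C^*\max} C^*_u(\cl T)$ faithfully
and unitally on an infinite dimensional Hilbert space $H$. This gives
a representation $\pi$ of $\cl B$ and a ucp map $\rho : \cl T \to \cl
M=\pi(\cl B)'$. By (F2), we must show that
$$z=\sum_i \pi(b_i)\,\rho(\Phi(x_i))$$
is a positive operator.

Fix $\varepsilon>0$, and take $\varphi$, $F$ and $(g_k)$ as in (v).
Averaging over $U(k)$ as before, we may assume that each $g_k$ is
equivariant. Apply Lemma~\ref{cutoff} to $(g_k)$ with $V=\rho(F)$,
which contains $1$. Fix a state $\omega$ on $\cl T$, and define ucp
maps $\rho_\lambda : \cl T \to B(K_\lambda)$ by
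$$\rho_\lambda(x)=e_\lambda \rho(x)
e_\lambda+\omega(x)(p_\lambda-e_\lambda^2).$$
Then $\rho_\lambda(x) \to \rho(x)$ strongly for every $x \in \cl T$.
Let $\psi$ be a cluster point of the maps
$\psi_\lambda=g_{k_\lambda}(\rho_\lambda)$ in the point-weak operator
topology. It is a ucp map from $M_n$ to $B(H)$, and \eqref{state}
gives
$$\|\psi \circ \varphi-\rho \circ \Phi\|_E \le \varepsilon.$$

For selfadjoint $h \in \cl M'$ we eventually have $\|v_\lambda
\rho_\lambda(\cdot) v_\lambda^*-\rho_\lambda\|_F \le
2\delta_\lambda$, and therefore
$$\|v_\lambda \psi_\lambda(\cdot) v_\lambda^*-\psi_\lambda\| \le
\osc(g_{k_\lambda},2\delta_\lambda) \to 0.$$
As before, it follows that $\psi(M_n) \subset \cl M$. Thus $b \otimes
a \mapsto \pi(b)\psi(a)$ is a positive map on $\cl B \otimes M_n$.
Applying it to $(\id \otimes \varphi)(t)$, we obtain a positive
operator within $\varepsilon \sum_i \|b_i\|\,\|x_i\|$ of $z$. Hence
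$z \ge 0$.

\medskip

$\rm (i)\Rightarrow(ii).$ Let $x_1,\dots,x_d$ be a selfadjoint basis
of $E$, and write each $x \in M_k(E)$ as $\sum_i b_i(x) \otimes x_i$.
Linear functionals on $E$ are completely bounded, so the linear maps
$b_i : M_k(E) \to M_k$ are bounded independently of $k$. We regard
$b_1,\dots,b_d$ as selfadjoint elements of the $C^*$-algebra
$$\cl A=\prod_{k \in \bb N}\ \prod_{x \in P_k(E)} M_k.$$
Let $\cl P$ be the unital $*$-algebra that they generate, and let
$\cl B$ be its closure. Each element of $\cl P$ defines an
equi-Lipschitz sequence of maps $P_k(E) \to M_k$.

The element $t=\sum_i b_i \otimes x_i$ takes the value $x$ at the
coordinate $x$, so it is positive in $\cl B \otimes_{\min} \cl S$. By
(i) and (F1),
$$s:=(\id \otimes \Phi)(t)+\frac{\varepsilon}{2}1=(\id \otimes
\psi)(Q)$$
for some $Q \in (\cl B \otimes M_n)^+$ and some completely positive
map $\psi : M_n \to \cl T$. We may assume that $\psi$ is unital. To
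see this, rescale $\psi$ and $Q$ so that $\psi(1) \le 1$. Then
replace $Q$ by $Q \oplus 0$ and $\psi$ by the map
$$M_{n+1} \ni (a_{ij}) \longmapsto \psi\bigl((a_{ij})_{i,j \le
n}\bigr)+a_{n+1,n+1}(1-\psi(1)).$$

It remains to replace $Q$ by an element of $\cl P \otimes M_n$.
Choose a $*$-preserving linear map $\gamma : \psi(M_n)+\Phi(E) \to
M_n$ with $\psi\gamma\psi=\psi$. Then $Q_0=(\id \otimes \gamma)(s)$
is a selfadjoint element of $\cl P \otimes M_n$, and $Q-Q_0 \in \cl B
\otimes \ker\psi$. Choose a selfadjoint $Q_1 \in \cl P \otimes
\ker\psi$ with $\|Q-Q_0-Q_1\| \le \varepsilon/2$. The element
$$Q'=Q_0+Q_1+\frac{\varepsilon}{2}1 \in \cl P \otimes M_n$$
is positive, and $(\id \otimes \psi)(Q')=(\id \otimes
\Phi)(t)+\varepsilon 1$. We let $f_k(x)$ be the value of $Q'$ at $x
\in P_k(E)$.

\medskip

$\rm (i)\Rightarrow(iii).$ We start as in \cite{AKRS}. For an
operator system $\cl R$, the composition
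$$\cl R \otimes_{\min} \cl S \subset C^*_u(\cl R) \otimes_{\min} \cl
S \longrightarrow C^*_u(\cl R) \otimes_{\max} \cl T \subset C^*_u(\cl
R) \otimes_{C^*\max} C^*_u(\cl T)$$
is completely positive. Its range lies in $\cl R \otimes C^*_u(\cl
T)$, which inherits the maximal structure by (F2). By (F3), $\Phi$ is
nuclear as a map into $C^*_u(\cl T)$. So there are ucp maps $\varphi
: \cl S \to M_n$ and $\psi : M_n \to C^*_u(\cl T)$ with $\|\psi \circ
\varphi-\Phi\|_E<\varepsilon$.

The Choi matrix $C=(\psi(E_{ij}))$ is positive and $\sum_i C_{ii}=1$.
Given $\delta>0$, choose a selfadjoint matrix $C'$ over the
$*$-algebra generated by $\cl T$ with $\sum_i C'_{ii}=1$ and
$\|C'-C\|<\delta$. Then $(C'+\delta 1)/(1+n\delta)$ is the Choi
matrix of a ucp map $\psi' : M_n \to C^*_u(\cl T)$. If $\delta$ is
small, then $\|\psi' \circ \varphi-\Phi\|_E \le \varepsilon$. The
entries of $C'$ are polynomials in the elements of some finite
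dimensional operator subsystem $F \subset \cl T$. Hence the maps
$g_k(\rho)=\pi_\rho \circ \psi'$ are equi-Lipschitz with respect to
$\|\cdot\|_F$, and they satisfy \eqref{state}.
\end{proof}

The case of the identity map is the characterization announced in the
introduction.

\begin{cor}\label{system}
For an operator system $\cl S$, the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $\cl S$ is $C^*$-nuclear;
\item[(ii)] for every finite dimensional operator subsystem $E
\subset \cl S$ and every $\varepsilon>0$, there are a ucp map $\psi :
M_n \to \cl S$ and equi-Lipschitz maps $f_k : P_k(E) \to M_k(M_n)^+$
with
$$(\id \otimes \psi)(f_k(x))=x+\varepsilon 1, \qquad k \in \bb N,\ x
\in P_k(E);$$
\item[(iii)] for every finite dimensional operator subsystem $E
\subset \cl S$ and every $\varepsilon>0$, there are a ucp map
$\varphi : \cl S \to M_n$, a finite dimensional operator subsystem $F
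\subset \cl S$ and equi-Lipschitz maps $g_k : (S_k(\cl
S),\|\cdot\|_F) \to S_k(M_n)$ with
$$\|g_k(\rho) \circ \varphi-\rho\|_E \le \varepsilon, \qquad k \in
\bb N,\ \rho \in S_k(\cl S).$$
\end{enumerate}
In {\rm (ii)} and {\rm (iii)} it suffices that the sequence of maps
be slowly varying.
\end{cor}

\begin{cor}[Nonlinear Choi-Effros-Kirchberg theorem]
A unital $C^*$-algebra is nuclear if and only if it satisfies one of
the conditions {\rm (ii)} and {\rm (iii)} of Corollary~\ref{system}
with slowly varying maps. In that case the maps $g_k$ can be chosen
of the form $g_k(\rho)=\rho \circ \psi$ for a single ucp map $\psi$.
\end{cor}

\begin{proof}
For two unital $C^*$-algebras, the minimal and maximal operator
system tensor products are induced by the corresponding $C^*$-tensor
products \cite[Corollary~4.10 and Theorem~5.12]{KPTT1}. So a unital
$C^*$-algebra is nuclear exactly when it is a $C^*$-nuclear operator
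system, and Corollary~\ref{system} applies. The last assertion is the
theorem of \cite{CE, Ki}.
\end{proof}

Next we turn to Arveson's extension theorem. For an operator system
$\cl S \subset M_n$ and $\varepsilon>0$, let $L_k(\cl S,\varepsilon)$
be the infimum of the Lipschitz constants of the maps $g : S_k(\cl S)
\to S_k(M_n)$ that satisfy $\|g(\rho)|_{\cl S}-\rho\| \le
\varepsilon$ for all $\rho$. This number is finite, by Arveson's
theorem and a Lipschitz partition of unity on the compact set
$S_k(\cl S)$.

\begin{cor}\label{gap}
Let $\cl S \subset M_n$ be an operator system. If $\cl S$ is
$C^*$-nuclear, then $\sup_k L_k(\cl S,\varepsilon)<\infty$ for every
$\varepsilon>0$. Otherwise there are $\varepsilon>0$ and $c>0$ such
that $L_k(\cl S,\varepsilon) \ge c\log k$ for all large $k$.
\end{cor}

\begin{proof}
Suppose that $\cl S$ is $C^*$-nuclear. Take $\varphi : \cl S \to M_m$
and $(g_k)$ as in Corollary~\ref{system}(iii) with $E=\cl S$, and
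extend $\varphi$ to a ucp map $\tilde\varphi : M_n \to M_m$. The maps
$\rho \mapsto g_k(\rho) \circ \tilde\varphi$ give the required bound.

If the last assertion fails, then $\liminf_k L_k(\cl
S,\varepsilon)/\log k=0$ for every $\varepsilon$. Choose admissible
maps $g_k$ with ${\rm Lip}(g_k) \le L_k(\cl S,\varepsilon)+1$. They
form a slowly varying sequence. Corollary~\ref{system}, with
$\varphi$ the inclusion, shows that $\cl S$ is $C^*$-nuclear.
\end{proof}

By \cite{DR}, the operator system of a finite graph falls under the
first alternative exactly when the graph is $2$-chordal. For example,
the constants are bounded for the cycle of length four, and they grow
at least logarithmically for the cycle of length five.

The next result shows that continuity cannot be dropped from either
condition. It is a reformulation of known descriptions of exactness
and of the local lifting property; compare \cite{PP, AKRS}.

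\begin{prop}\label{nocont}
An operator system $\cl S$ satisfies Corollary~\ref{system}{\rm (ii)}
with arbitrary maps $f_k$ if and only if it has the local lifting
property. It satisfies Corollary~\ref{system}{\rm (iii)} with
arbitrary maps $g_k$ if and only if it is exact.
\end{prop}

\begin{proof}
Let $\cl A$ and $t$ be as in the proof of $\rm (i)\Rightarrow(ii)$ in
Theorem~\ref{main}. The algebra $\cl A$ is the range of a ucp
projection on some $B(H)$. So if $\cl S$ has the local lifting
property, then $t$ is positive in $\cl A \otimes_{\max} \cl S$. As in
that proof, $t+\varepsilon 1=(\id \otimes \psi)(Q)$ with $\psi$ ucp
and $Q \in (\cl A \otimes M_n)^+$. The coordinates of $Q$ define the
maps $f_k$.

Conversely, suppose that such maps exist, and let $t \in B(H)
\otimes_{\min} E$ be a positive contraction. Make the first reduction
in the proof of $\rm (iv)\Rightarrow(i)$, compress $t$ to the finite
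dimensional subspaces of $H$, apply the maps $f_k$, and take a
cluster point. This gives $y \in (B(H) \otimes M_n)^+$ with $(\id
\otimes \psi)(y)=t+\varepsilon 1$. By (F1) and (F4), $\cl S$ has the
local lifting property.

If $\cl S \subset B(H)$ is exact, approximate the inclusion on $E$ by
$\psi \circ \varphi$ as in (F4). Then put $g_k(\rho)=\tilde\rho \circ
\psi$, where $\tilde\rho$ is a ucp extension of $\rho$ to $B(H)$.
Conversely, the direct sum of all $\rho \in S_k(\cl S)$, $k \in \bb
N$, is a unital complete order embedding. On $E$ it is within
$\varepsilon$ of $\bigl(\bigoplus_{k,\rho} g_k(\rho)\bigr) \circ
\varphi$, so it is nuclear.
\end{proof}

\begin{rem}\label{open}
The full and the reduced $C^*$-algebras of the free group $\bb F_2$
satisfy the first and the second condition of
Proposition~\ref{nocont}, respectively, and neither is nuclear. By
\cite{Ro}, a $C^*$-algebra satisfying both conditions is nuclear. For
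an operator system, the corresponding question is whether the
existence of both families of maps forces the existence of a slowly
varying one. We do not know the answer. Nor do we know whether the
rate $\log k$ in Corollary~\ref{gap} can be improved.
\end{rem}

\section{A $C^*$-nuclear operator system without the approximation
property}

A nuclear operator system has the metric approximation property by
\cite{HP}. We now show that a $C^*$-nuclear operator system can
contain any separable $1$-exact operator space as a complemented
subspace.

Let $\cl G$ be an operator system and let $X \subset \cl G$ be a
subspace. Define
$$\cl S(X,\cl G)=\left\{ \begin{pmatrix} \mu 1 & x \\ y^* & a
\end{pmatrix} : \mu \in \bb C,\ x,y \in X,\ a \in \cl G \right\}
\subset M_2(\cl G).$$
The map $x \mapsto E_{12} \otimes x$ is a complete isometry of $X$
into $\cl S(X,\cl G)$. Passing to the $(1,2)$ entry is a completely
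contractive left inverse. Thus $X$ is completely contractively
complemented in $\cl S(X,\cl G)$.

The next proof rests on a Schur complement, an idea familiar from
tridiagonal and chordal matrices; compare
\cite[Theorem~5.16]{KPTT1}. Since the pivot is scalar, it requires no
structure on $X$.

\begin{prop}\label{arrow}
If $\cl G$ is a nuclear operator system, then $\cl S(X,\cl G)$ is
$C^*$-nuclear for every subspace $X \subset \cl G$.
\end{prop}

\begin{proof}
Write $\cl S=\cl S(X,\cl G)$. As before, it suffices to show that
every $t \in (\cl B \otimes_{\min} \cl S)^+$ is positive in $\cl B
\otimes_{\max} \cl S$, where $\cl B$ is any unital $C^*$-algebra. In
$M_2(\cl B \otimes \cl G)$ we have
$$t=\begin{pmatrix} c \otimes 1 & z \\ z^* & w \end{pmatrix}, \qquad
z=\sum_{j=1}^d b_j \otimes x_j,$$
with $c \in \cl B^+$, $b_j \in \cl B$, $x_j \in X$ and $w \in \cl B
\otimes \cl G$. After adding a small multiple of the unit to $t$, we
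may assume that $c$ is invertible. Put $\beta_0=c^{1/2}$ and
$\beta_j=c^{-1/2}b_j$ for $1 \le j \le d$.

Let $\varphi : \cl G \to M_n$ and $\psi : M_n \to \cl G$ be ucp maps,
and put $\theta=\psi \circ \varphi$. Apply $\id \otimes \varphi$ to
the entries of $t$ and take the Schur complement. We find that
$$r=(\id \otimes \varphi)(w)-\sum_{i,j=1}^d \beta_i^*\beta_j \otimes
\varphi(x_i)^*\varphi(x_j)$$
is positive in $\cl B \otimes M_n$.

In $M_2(M_n)$, let $a_0=E_{11} \otimes 1$ and $a_j=E_{12} \otimes
\varphi(x_j)$. The matrix
$$\Gamma=\bigl((\id_{M_2} \otimes \psi)(a_i^*a_j)\bigr)_{i,j=0}^d \in
M_{d+1}(M_2(\cl G))$$
is positive. For $i,j \ge 1$, its entries are
$$\Gamma_{00}=E_{11} \otimes 1, \quad \Gamma_{0j}=E_{12} \otimes
\theta(x_j), \quad \Gamma_{ij}=E_{22} \otimes
\psi(\varphi(x_i)^*\varphi(x_j)).$$
Let $\Gamma'$ be the selfadjoint matrix obtained by replacing
$\theta(x_j)$ with $x_j$ in the row and column of index $0$. Then
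$\Gamma' \in M_{d+1}(\cl S)$, and
$$\|\Gamma'-\Gamma\| \le \delta:=\sum_{j=1}^d \|\theta(x_j)-x_j\|.$$
Thus $\Gamma'+\delta 1$ is the Choi matrix of a completely positive
map from $M_{d+1}$ to $\cl S$. The matrix
$(\beta_i^*\beta_j)_{i,j=0}^d$ over $\cl B$ is positive. By (F1), the
element
$$\sum_{i,j=0}^d \beta_i^*\beta_j \otimes (\Gamma'+\delta 1)_{ij}$$
is positive in $\cl B \otimes_{\max} \cl S$. So is the image of $r$
under the completely positive map $a \mapsto E_{22} \otimes \psi(a)$
from $M_n$ to $\cl S$, tensored with $\id_{\cl B}$. The sum of these
two elements is
\begin{equation}\label{sum}
\begin{pmatrix} c \otimes 1 & z \\ z^* & (\id \otimes \theta)(w)
\end{pmatrix}+\delta \sum_{j=0}^d \beta_j^*\beta_j \otimes 1_{\cl S}.
\end{equation}

Since $\cl G$ is nuclear, (F3) lets $\theta$ converge to $\id_{\cl
G}$ in the point-norm topology. The elements $\beta_j$ do not depend
on $\theta$, and the norm of $\cl B \otimes_{\max} \cl S$ is a cross
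norm. So \eqref{sum} converges to $t$ in $\cl B \otimes_{\max} \cl
S$, and $t$ is positive there.
\end{proof}

\begin{thm}\label{noAP}
There is a norm closed $C^*$-nuclear operator subsystem of
$M_2(C[0,1])$ that fails the approximation property as a Banach
space.
\end{thm}

\begin{proof}
By Enflo's theorem \cite{En}, there is a separable complex Banach
space $X$ without the approximation property. Embed it isometrically
in $C[0,1]$. The operator system $\cl S(X,C[0,1])$ is norm closed,
and it is $C^*$-nuclear by Proposition~\ref{arrow}. It contains $X$
as a complemented subspace, and the approximation property passes to
complemented subspaces.
\end{proof}

The same construction identifies all the separable operator spaces
that can occur in this way.

\begin{thm}
A separable operator space $X$ is completely isometric to a
completely contractively complemented subspace of a separable
$C^*$-nuclear operator system if and only if $X$ is $1$-exact.
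\end{thm}

\begin{proof}
A $C^*$-nuclear operator system is exact, by Corollary~\ref{system}
and Proposition~\ref{nocont}. By (F4), all of its subspaces are
$1$-exact.

Conversely, let $X$ be separable and $1$-exact, and let $\cl R_X$ be
its Paulsen system, which has scalars in both diagonal corners and
$X$, $X^*$ off the diagonal. We check that $\cl R_X$ is $1$-exact.
Let $E \subset X$ be finite dimensional and let $\varepsilon>0$.
There is an injective complete contraction $u : E \to M_n$ such that
$v=(1+\varepsilon)^{-1}u^{-1}$ is completely contractive on $u(E)$.
These maps induce ucp maps $\tilde u : \cl R_E \to \cl R_{u(E)}
\subset M_{2n}$ and $\tilde v : \cl R_{u(E)} \to \cl R_E$
\cite[Lemma~8.1]{Pa}. The inverse of $\tilde u$ is $\tilde
v+\varepsilon \tilde v \circ \Pi$, where $\Pi$ is the completely
contractive projection onto the off-diagonal part. So $\|\tilde
u^{-1}\|_{\rm cb} \le 1+\varepsilon$, as required.

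Every separable $1$-exact operator system has a unital complete order
embedding in a separable nuclear operator system \cite{Lu}; see also
\cite{KW}. Hence $X \subset \cl R_X \subset \cl G$ completely
isometrically for some separable nuclear $\cl G$. By
Proposition~\ref{arrow}, $\cl S(X,\cl G)$ has the required
properties.
\end{proof}

\begin{rem}
Taking $\cl G=M_n$, we see that every subspace of a matrix algebra is
completely contractively complemented in a finite dimensional
$C^*$-nuclear operator system. By contrast, the finite dimensional
nuclear operator systems are just the direct sums of matrix algebras
\cite{HP}.
\end{rem}

\begin{thebibliography}{KPTT2}

\bibitem[AKRS]{AKRS} R.~Araiza, L.~Kroell, T.~Russell and
T.~Sinclair, {\it Approximate factorization properties for operator
systems}, arXiv:2607.00177.

\bibitem[Ar]{Ar} W.~Arveson, {\it Notes on extensions of
$C^*$-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

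\bibitem[CE]{CE} M.-D.~Choi and E.~G.~Effros, {\it Nuclear
$C^*$-algebras and the approximation property}, Amer. J. Math. {\bf
100} (1978), 61--79.

\bibitem[DR]{DR} A.~Dor-On and T.~Russell, {\it On $C^*$-nuclearity
of graph operator systems}, with an appendix by A.~Kavruk,
arXiv:2610.01676.

\bibitem[En]{En} P.~Enflo, {\it A counterexample to the approximation
problem in Banach spaces}, Acta Math. {\bf 130} (1973), 309--317.

\bibitem[Ha]{Ha} D.~W.~Hadwin, {\it An asymptotic double commutant
theorem for $C^*$-algebras}, Trans. Amer. Math. Soc. {\bf 244}
(1978), 273--297.

\bibitem[HP]{HP} K.~H.~Han and V.~I.~Paulsen, {\it An approximation
theorem for nuclear operator systems}, J. Funct. Anal. {\bf 261}
(2011), 999--1009.

\bibitem[Ka]{Ka} A.~S.~Kavruk, {\it Nuclearity related properties in
operator systems}, J. Operator Theory {\bf 71} (2014), 95--156.

\bibitem[KPTT1]{KPTT1} A.~S.~Kavruk, V.~I.~Paulsen, I.~G.~Todorov and
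M.~Tomforde, {\it Tensor products of operator systems}, J. Funct.
Anal. {\bf 261} (2011), 267--299.

\bibitem[KPTT2]{KPTT2} A.~S.~Kavruk, V.~I.~Paulsen, I.~G.~Todorov and
M.~Tomforde, {\it Quotients, exactness, and nuclearity in the
operator system category}, Adv. Math. {\bf 235} (2013), 321--360.

\bibitem[Ki]{Ki} E.~Kirchberg, {\it $C^*$-nuclearity implies CPAP},
Math. Nachr. {\bf 76} (1977), 203--212.

\bibitem[KW]{KW} E.~Kirchberg and S.~Wassermann, {\it $C^*$-algebras
generated by operator systems}, J. Funct. Anal. {\bf 155} (1998),
324--351.

\bibitem[Lu]{Lu} M.~Lupini, {\it A universal nuclear operator
system}, arXiv:1412.0281.

\bibitem[PP]{PP} B.~Passer and V.~I.~Paulsen, {\it Matrix range
characterizations of operator system properties}, arXiv:1912.06279.

\bibitem[Pa]{Pa} V.~I.~Paulsen, {\it Completely Bounded Maps and
Operator Algebras}, Cambridge University Press, 2002.

\bibitem[Ro]{Ro} J.~Roydor, {\it Von Neumann--Day type theorems for
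$C^*$-algebras with the local lifting property}, arXiv:2612.47166.

\bibitem[Vo]{Vo} D.~Voiculescu, {\it A note on quasi-diagonal
$C^*$-algebras and homotopy}, Duke Math. J. {\bf 62} (1991),
267--271.

\end{thebibliography}

\end{document}
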